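\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inte}{int}
\numberwithin{equation}{section}

\begin{document}

\title[Global $W$-sets in higher dimensions]{Topology and dynamics of global $W$-sets in manifolds of higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} Barge, S\'anchez-Gabites and Sanjurjo proved that the Conley index of an isolated global $W$-set in a closed surface has the Euler characteristic of the surface. This equality holds in every dimension, and our purpose is to prove its converse for smooth flows in dimension $n \geq 3$. An isolated saddle set that does not separate the manifold can be turned into a global $W$-set, keeping the set itself and an isolating block, if and only if it satisfies the equality. All the other orbits can then be made homoclinic to it. We obtain the corresponding criterion for arbitrary isolated invariant sets. As applications we determine which compacta are isolated global $W$-sets and which Betti numbers the Conley index of a connected one can have, and we construct an isolated unstable rest point that attracts every point of $\mathbb{R}^n$.
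\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with how much of the topology of a manifold can be read from a $W$-set of a flow on it. These sets were introduced by Barge, S\'anchez-Gabites and Sanjurjo \cite{BSS} in order to treat attractors, stable or not, and isolated non-saddle sets within a single theory. We first explain the two notions involved.

A compact invariant set $K$ is a \emph{saddle set} if some neighbourhood of $K$ is abandoned, both in the future and in the past, by the orbits of points arbitrarily close to $K$. Otherwise it is \emph{non-saddle}. For instance, a hyperbolic rest point is non-saddle exactly when it is a sink or a source.

The set $K$ is a \emph{global $W$-set} if every orbit meets every neighbourhood of $K$. In a closed manifold $M$ this means that $K$ contains all the minimal sets of the flow. The basic example is the union of the sets of a Morse decomposition. In general, however, orbits may leave $K$ and come back to it, so the Morse relations cannot be taken for granted. One of them is established in \cite[Theorem~6.6]{BSS}: if $M$ is a closed surface and $K$ is a global $W$-set which is isolated in the sense of Conley, then its Conley index $h(K)$ satisfies
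\begin{equation}\label{eq:euler}
\chi h(K)=\chi(M).
\end{equation}
That paper goes on to derive strong restrictions on $K$. In $\mathbb{S}^2$ it cannot be connected; in $\mathbb{R}^2$ a connected one is an attractor or a repeller; and in any closed surface $\chi(K)\geq\chi(M)$, with equality precisely when $K$ is non-saddle.

In Section~\ref{sec:euler} we check that \eqref{eq:euler} holds for continuous flows in all dimensions. This follows from a standard fixed point argument. Our main result, Theorem~\ref{thm:main}, goes in the opposite direction and occupies Sections~\ref{sec:tools} and~\ref{sec:main}. Given any isolated invariant set $K$ of a smooth flow in dimension $n\geq 3$, it provides a necessary and sufficient condition for $K$ to be a global $W$-set of another smooth flow that agrees with the first one near the boundary of a common isolating block. When $K$ is a saddle set and $M\setminus K$ is connected, the condition is exactly \eqref{eq:euler}. The construction alters the flow inside the block along a thin tube, and may bring some points of $K$ to rest. Alternatively, the flow can be left untouched near $K$ at the cost of adding one rest point of trivial index to each component of $M \setminus K$ (Corollary~\ref{cor:germ}). We do not address the converse for surfaces or for flows that are merely continuous.

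Section~\ref{sec:apps} contains applications, all for smooth flows and $n \geq 3$. The compacta that occur as isolated global $W$-sets are exactly those that occur as isolated invariant sets (Theorem~\ref{thm:sets}). For a connected one, \eqref{eq:euler} is the only relation among the Betti numbers of the index in degrees $1,\ldots,n-1$ (Theorem~\ref{thm:betti}). None of the three restrictions quoted above extends to any dimension greater than two. Finally, Section~\ref{sec:cup} shows that the cohomology ring of $M$ still leaves a trace on the orbits outside $K$.

Several ingredients come from earlier work. Disjoint transverse disks that intercept every orbit, and the device of undoing a modification by its mirror image, go back to Wilson \cite{Wil}. In dimension three, Ishii \cite{Ish} and Benedetti and Petronio \cite{BP} join such disks by transverse bands in order to construct spines; see Katz \cite{Kat} for related results on fields that traverse a manifold with boundary. Merging critical points along arcs of a level set is an idea of Takens \cite{Tak}. The closest realization theorem that we know in Conley theory is due to S\'anchez-Gabites \cite[Theorem~2]{SG}, who realizes certain handlebodies in $\mathbb{R}^3$ as isolating blocks of a single rest point. That result concerns the inside of the block. Here the set $K$ is prescribed, and all the orbits in $M$ have to be controlled without destroying its isolation.

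\section{Background}\label{sec:background}

Throughout, $M$ is a closed, connected $n$-manifold and $K$ is a compact set with $\emptyset\neq K\neq M$. Except in Sections~\ref{sec:euler} and~\ref{sec:cup}, manifolds and flows are smooth, meaning $C^\infty$. We write $xt$ for the action of a flow and $\omega(x)$, $\omega^*(x)$ for the limit sets. An invariant set $K$ is a global $W$-set if and only if it meets every nonempty compact invariant set; in that case it meets both limit sets of every point.

\subsection{Isolating blocks} A compact invariant set $K$ is \emph{isolated} if it is the maximal invariant subset of a compact neighbourhood $N$. We denote by $N^+$ and $N^-$ the sets of points whose positive, respectively negative, semiorbit stays in $N$. These semiorbits converge to $K$.

As in \cite{BSS}, we call $N$ an \emph{isolating block} if two conditions hold. First, at each point of $\partial N$ the orbit crosses from $M \setminus N$ to $\inte N$, or crosses in the opposite direction, or has an exterior tangency. Second, the \emph{entry set} $N^i$ (points of the first and third kinds) and the \emph{exit set} $N^o$ (second and third kinds) are closed. The times
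\[
t^o(x)=\sup\{t\geq 0: x[0,t]\subset N\},\qquad t^i(x)=\sup\{t\geq 0: x[-t,0]\subset N\}
\]
are then continuous maps $N\longrightarrow[0,+\infty]$. The \emph{Conley index} $h(K)$ is the pointed homotopy type of $N/N^o$, which does not depend on the block \cite{Con}. Its Betti numbers and Euler characteristic are taken relative to the base point.

Every isolated invariant set has arbitrarily small isolating blocks \cite{Chu}. For a smooth flow they can be chosen \emph{smooth} \cite{CE}: $N$ is a compact $n$-submanifold and the vector field is transverse to $\partial N$ off $N^i\cap N^o$. We always discard the components of a smooth block that miss $K$. By the implicit function theorem, $t^i$ and $t^o$ are then smooth at the points of $\inte N$ where they are finite.

For any block $N$ and any $s>0$ we set
\[
N_s=\{x\in N: t^i(x)\geq s \text{ and } t^o(x)\geq s\}.
\]
This is an isolating block contained in $\inte N$, whose entry and exit sets are given by $t^i=s$ and $t^o=s$. The sets $N_s$ form a neighbourhood basis of $K$.

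\subsection{The index of a vector field} Suppose that the zeros of a vector field $X$ in an open set $V$ form a compact set. We let $\ind(X,V)$ be the total Poincar\'e--Hopf index of $-X$ in $V$. It is additive, and it is invariant under diffeomorphisms and under homotopies whose zeros stay in a compact set. We use three known facts.
\begin{itemize}
\item[(I1)] $\ind(X,M)=\chi(M)$.
\item[(I2)] If $N$ is an isolating block for $K$, then $\ind(X,\inte N)=\chi h(K)$ (McCord \cite{McC}).
\item[(I3)] If $V$ is connected and $\ind(X,V)=0$, then $X$ can be changed on a compact subset of $V$ so as to have no zeros in $V$.
\end{itemize}
The last one is Hopf's argument: make the zeros finite in number, enclose them in a ball, and extend over the ball a boundary map of degree zero. See \cite{Hir} for this and for the other standard tools of differential topology used below.

\subsection{Rays and tubes} A \emph{ray} in an open set $U\subset M$ is a smooth submanifold $\rho$ that is diffeomorphic to $[0,\infty)$ and closed in $U$. Hypersurfaces are embedded and boundaryless, but need not be closed subsets.

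Suppose that $\rho$ lies in a hypersurface $\Sigma \subset U$. Prolong $\rho$ slightly past its endpoint and take tubular neighbourhoods, first in $\Sigma$ and then in $U$. This gives, inside any prescribed neighbourhood of $\rho$, a chart with coordinates $(r,w)\in\mathbb{R}\times\mathbb{R}^{n-1}$ such that $\rho=[0,\infty)\times\{0\}$, the hyperplane $\{w_{n-1}=0\}$ lies in $\Sigma$, and the diameter in $M$ of $\{r\}\times\mathbb{R}^{n-1}$ tends to zero as $r\to+\infty$. By the last condition the set
\[
\Omega=\{(r,w): r\geq -1,\ |w|\leq 2\}
\]
is closed in $U$. We call it a \emph{tube} around $\rho$.

\section{The Euler characteristic of a global $W$-set}\label{sec:euler}

We begin by removing the restriction on the dimension from \cite[Theorem~6.6]{BSS}. The method is that of the Poincar\'e--Hopf formulas of Srzednicki \cite{Srz} and McCord \cite{McC}, and we claim no novelty for it. The details are included because the blocks of a continuous flow need not be manifolds.

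\begin{proposition}\label{prop:euler} Let $K$ be an isolated global $W$-set of a continuous flow on a closed topological manifold $M$. Then $\chi h(K)=\chi(M)$.
\end{proposition}

\begin{proof} Take a block $N$ and let $Q=N_1/N_1^o$, with the semiflow induced by the flow. The base point has the neighbourhood basis $\{t^o\leq 1+\epsilon\}$, and the semiflow contracts each of these sets within itself. The complement of the base point is $\{t^i\geq 1,\ t^o>1\}$. It is a retract of the open set $\{x\in\inte N: t^o(x)>1,\ t^i(x)+t^o(x)>2\}$ by means of $x\longmapsto x\max\{0,1-t^i(x)\}$. Hence the finite dimensional compactum $Q$ is locally contractible. It is therefore a Euclidean neighbourhood retract and the Lefschetz--Hopf theorem applies to it \cite[IV.8 and VII.6]{Dol}.

The fixed points of the time-one map on $M$ lie on compact orbits, so they belong to $K$. Their total fixed point index is $\chi(M)$. The time-one map on $Q$ agrees with that of $M$ near $K$. Its only fixed point outside $K$ is the base point, near which it is constant. Since it is homotopic to the identity, $\chi(Q)=\chi(M)+1$.
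\end{proof}

\section{Three constructions with vector fields}\label{sec:tools}

The first construction is a familiar one. It allows us to work in an open set with no regard for the growth of a vector field near the frontier.

\begin{lemma}\label{lem:slow} Let $Z\subset M$ be compact, $O$ a neighbourhood of $Z$ and $Y$ a smooth vector field on $M\setminus Z$. There is a smooth function $\lambda>0$ on $M\setminus Z$, equal to $1$ outside $O$, such that $\lambda Y$ extended by zero is smooth on $M$.
\end{lemma}

\begin{proof} Let $(\beta_j)$ be a locally finite partition of unity on $M\setminus Z$ with compact supports, and put $\lambda=\sum c_j\beta_j$. Take $c_j=1$ for the finitely many $\beta_j$ whose support meets $M\setminus\inte O$. For the others choose $c_j>0$ with $\|c_j\beta_jY\|_{C^j}\leq 2^{-j}$.
\end{proof}

We refer to this as \emph{slowing down $Y$ at $Z$}. The second construction pushes part of a tube off to infinity.

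\begin{lemma}\label{lem:absorb} Let $\Omega$ be a tube in $U$, let $\Delta\subset\{|w|\leq 1\}$ be compact and put $T=[0,\infty)\times\Delta$. There is a diffeomorphism $\Phi:U\setminus T\longrightarrow U$ that is the identity outside $\Omega$.
\end{lemma}

\begin{proof} In the chart, choose a smooth $f\geq 0$ whose zero set is $T$ and a smooth $\beta\geq 0$ that equals $1$ near $T$ and is supported in $\inte \Omega$. For $(r,w)\notin T$ define
\[
\Phi(r,w)=\left(r+\int_{-1}^r\frac{\beta(u,w)}{f(u,w)}\,du,\ w\right).
\]
The segment of integration misses $T$, so $\Phi$ is smooth. The $r$-derivative of its first component is at least $1$. If $w\notin\Delta$, the line $\mathbb{R}\times\{w\}$ is mapped onto itself. If $w\in\Delta$, then $f(u,w)=O(|u|)$ as $u \to 0$, so the integral diverges as $r\to 0^-$ and $(-\infty,0)\times\{w\}$ is mapped onto the whole line. Thus $\Phi$ is a bijective local diffeomorphism onto the chart. It is the identity off $\Omega$, which is closed in $U$, so it extends by the identity.
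\end{proof}

The third construction produces a connected transverse hypersurface that intercepts all the orbits through a compact set. It adapts the argument of \cite{Ish,BP} to any dimension $n\geq 3$.

\begin{lemma}\label{lem:section} Let $n\geq 3$ and let $X$ be a vector field on $M$ with no zeros in a connected open set $V$. Let $C\subset V$ be compact. Let $\Sigma$ be a hypersurface transverse to $X$ and $\alpha\subset\Sigma$ a smooth arc with an endpoint $z\notin V$ such that $\alpha\setminus\{z\}\subset V$. Then there are disjoint smooth closed $(n-1)$-disks $D_1,\ldots,D_k \subset V$, a compact connected set $G\subset V\cup\{z\}$ that contains them, and a hypersurface $F\supset G$ transverse to $X$, such that:
\begin{itemize}
\item[(a)] for every $x\in C$ the segment $x[-1,1]$ meets some $D_j$;
\item[(b)] in a neighbourhood of $z$, $G$ coincides with $\alpha$ and $F$ coincides with $\Sigma$.
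\end{itemize}
\end{lemma}

\begin{proof} Cover $C$ with finitely many embedded flow boxes $D[-\delta,\delta]\subset V$, where $D$ is a closed transverse disk and $\delta\leq 1/2$. We treat the boxes in turn. For $y\in D$, the segment $y[-\delta,\delta]$ meets the disks chosen so far in a finite set. Hence there are a small disk $D_y$ around $y$, in a slight enlargement of $D$, and an open interval of times $t \in (-\delta,\delta)$ for which $D_yt$ lies in $V$ and misses the previous disks. Cover $D$ with finitely many $D_y$ and add to the collection one such translate of each, using distinct times. At the end we have disjoint transverse disks satisfying (a). Shorten $\alpha$ so that it misses them.

The set $V\setminus\bigcup D_j$ is connected, because a smooth closed disk does not separate its regular neighbourhood. So we can join $z$ to $\partial D_1$, and each $\partial D_j$ to $\partial D_{j+1}$, by smooth curves with distinct endpoints whose interiors lie in that set. We let the first curve start along $\alpha$. Near an endpoint in $\partial D_j$ we let each curve be a radial segment in a slight enlargement of $D_j$. Now perturb the curves generically, keeping them fixed near their endpoints. The coincidence of two points is a condition of codimension $n>2$, and the velocity being a multiple of $X$ is a condition of codimension $n-1>1$. By transversality the curves become disjoint embedded arcs that are nowhere tangent to $X$. Let $G$ be the union of the arcs and the disks.

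Locally $G$ lies in a hypersurface transverse to $X$. Thus near each of its points there is a smooth function $g_l$ that vanishes on $G$ and has $Xg_l>0$. Near $z$ we take one whose zero set is $\Sigma$. Glue these into $g=\sum\beta_lg_l$ with a partition of unity on an open neighbourhood of $G$, using only the last mentioned function near $z$. On $G$ we have $g=0$ and $Xg=\sum\beta_lXg_l>0$. Then $F=\{g=0,\ Xg>0\}$ is the required hypersurface.
\end{proof}

\section{Turning an isolated invariant set into a global $W$-set}\label{sec:main}

In this section $K$ is an isolated invariant set of a smooth flow $\varphi$ with vector field $X$, and $N$ is a smooth isolating block for $K$.

\begin{definition} A smooth flow $\psi$ \emph{shares a block} with $\varphi$ if there is a set $B$ that is an isolating block with maximal invariant subset $K$ for both flows, and the two vector fields agree on a neighbourhood of $\partial B$.
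\end{definition}

In that case $B$ has the same exit set for both flows, and so $K$ has the same Conley index for both.

Let $U$ be a component of $M\setminus K$. It meets $\inte N$ and, being invariant, is not contained in $N$. Hence it contains a component of $\partial N$, and there are only finitely many such $U$. The set $E_U=U\setminus\inte N$ is a compact manifold that contains all the zeros of $X$ in $U$. By (I1) and (I2),
\begin{equation}\label{eq:sum}
\sum_U\ind(X,U)=\chi(M)-\chi h(K).
\end{equation}

We call $U$ a \emph{saddle component} if it contains a point of $N\setminus(N^+\cup N^-)$, and a \emph{non-saddle component} otherwise. A non-saddle component contains no tangency points, so $E_U$ is a cobordism between the closed manifolds $N^o\cap U$ and $N^i\cap U$. In this case $U\setminus\inte N_s$ is obtained from $E_U$ by adding collars, and is therefore diffeomorphic to $E_U$ as a cobordism.

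To study saddle components we use the midpoints of the orbit segments that cross $N$:
\[
\Sigma=\{x\in N: 0<t^i(x)=t^o(x)<+\infty\}.
\]
Since $X(t^i-t^o)=2$, this is a hypersurface transverse to $X$ that meets each orbit segment in $N$ at most once. The common value of $t^i$ and $t^o$ defines a smooth proper map $\tau:\Sigma\longrightarrow(0,+\infty)$.

\begin{lemma}\label{lem:ray} If $x\in U$ belongs to $N\setminus(N^+\cup N^-)$, then the component of $N$ containing $x$ contains a ray $\rho\subset\Sigma$ of $U$ along which $\tau\to+\infty$.
\end{lemma}

\begin{proof} The condition on $x$ is open in $N$, so we may take $x\in\inte N$. Follow a path in $\inte N$ from $x$ towards $K$ until $t^i+t^o$ first becomes infinite. Before that moment the path lies in $U$, and the map $y\longmapsto y\,\frac{t^o(y)-t^i(y)}{2}$ sends it to a path in $\Sigma$ along which $\tau\to+\infty$. Hence $\tau$ is unbounded on a component $\Sigma'\subset U$ of $\Sigma$.

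Give $\Sigma'$ a complete Riemannian metric. Take minimizing geodesics from a point $y_0$ to points $y_j$ with $\tau(y_j)\to+\infty$. A subsequence converges to a minimizing geodesic ray $\rho$, which is properly embedded in $\Sigma'$. Outside a ball centred at $y_0$ that contains the compact level $\{\tau=\tau(y_0)\}$, those geodesics satisfy $\tau>\tau(y_0)$. So $\tau\geq\tau(y_0)$ on a tail of $\rho$, and properness gives $\tau\to+\infty$. In particular $\rho$ tends to $K$ and is closed in $U$.
\end{proof}

It follows that $U$ is a saddle component exactly when some neighbourhood of $K$ is abandoned in both time directions by points of $U$ arbitrarily close to $K$. Thus the notion does not depend on $N$, and $K$ is a saddle set if and only if $M\setminus K$ has a saddle component. We can now state the main result.

\begin{theorem}\label{thm:main} Let $K$ be an isolated invariant set of a smooth flow $\varphi$ on a closed, connected manifold $M$ of dimension $n\geq 3$. The following are equivalent:
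\begin{enumerate}
\item $K$ is a global $W$-set for some smooth flow that shares a block with $\varphi$.
\item There is a smooth flow that shares a block with $\varphi$ and satisfies $\omega(x)\cup\omega^*(x)\subset K$ for every $x\in M$.
\item For every saddle component $U$ of $M\setminus K$ one has $\ind(X,U)=0$, and for every non-saddle component $U$ the cobordism $E_U$ is a product.
\end{enumerate}
When they hold, the shared block can be taken to be $N_s$ with $s$ arbitrarily large.
\end{theorem}

\begin{proof} The implication (2) $\Rightarrow$ (1) is obvious.

\smallskip
(1) $\Rightarrow$ (3) Let $\psi$ be the new flow, $Y$ its vector field and $B$ the shared block. The field $X$ has no zeros in $B\setminus K$, and $Y$ has none in $M\setminus K$. They agree near the frontier of $U\setminus B$. Hence for every component $U$
\[
\ind(X,U)=\ind(X,U\setminus B)=\ind(Y,U\setminus B)=0.
\]

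Now let $U$ be non-saddle. Put $A^\pm=B^\pm\cap U$, where $B^\pm$ refer to $\varphi$. These are disjoint closed subsets of $B\cap U$. Choose $s$ with $N_s\subset\inte B$, so that $N_s\cap U\subset A^+\cup A^-$. We claim that $A^\pm$ are also open in $B\cap U$. Since $N\cap U$ is the disjoint union of $N^+\cap U$ and $N^-\cap U$, the set $O=N^+\cap U\cap\inte N_s$ is open in $M$, and it lies in $A^+$. If $x\in A^+$ then $xt\in O$ for some $t>0$. By the continuity of the exit time of $B$, every $y\in B$ near $x$ has $y[0,t]\subset B$ and $yt\in O$, so $y\in A^+$. The argument for $A^-$ is symmetric.

As $A^+$ contains no point of $B^o$, the claim shows that it is positively invariant for $\psi$ as well. Likewise $A^-$ is negatively invariant for $\psi$. A $\psi$-orbit in $U$ visits $N_s$ at arbitrarily large times. It cannot visit $A^-$ at arbitrarily large times, for then it would be contained in $B$. So it eventually enters $A^+$, and symmetrically it comes from $A^-$.

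Consider the smooth field on $U$ that equals $X$ on $A^+\cup A^-$ and $Y$ elsewhere. Each of its orbits comes from $K$ through $A^-$ and goes to $K$ through $A^+$. It therefore crosses $U\setminus\inte N_s$ once, from $N_s^o$ to $N_s^i$, transversally at both ends. This makes $U\setminus\inte N_s$, and hence $E_U$, a product cobordism.

\smallskip
(3) $\Rightarrow$ (2) In each saddle component $U$ fix a ray $\rho_U$ as in Lemma~\ref{lem:ray} and a compact connected set $C_U$ with $E_U\subset C_U\subset U$. Choose $s$ so large that $B=N_s$ misses every $C_U$ and the endpoint of every $\rho_U$. By Sard's theorem we may also require that $s$ be a regular value of every $\tau|_{\rho_U}$.

On each component $U$ we shall construct a nowhere zero field $Y_U$, possibly incomplete, with the following properties:
\begin{itemize}
\item[(A)] $Y_U=X$ on a neighbourhood of $B\cap U$, except on a tube $\Omega_U\subset\inte B$ when $U$ is a saddle component;
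\item[(B)] each half of each maximal integral curve of $Y_U$ eventually leaves every compact subset of $U$ for good;
\item[(C)] no maximal integral curve of $Y_U$ is contained in $B$.
\end{itemize}

If $U$ is non-saddle, let $\pi:U\setminus\inte B\longrightarrow[0,1]$ be the projection of a product structure, with $\pi=0$ on $B^o \cap U$. Then $X\pi>0$ near the boundary. A partition of unity gives a field that equals $X$ near the boundary and along which $\pi$ has positive derivative everywhere. Extending it by $X$ over $B\cap U$ we obtain $Y_U$.

Suppose now that $U$ is a saddle component, and write $\rho=\rho_U$ and $V=U\setminus B$. The set $V$ is connected. Indeed, a point of $V\cap N$ has $t^o<s$ or $t^i<s$, so its orbit joins it to $\partial N\cap U\subset C_U$ without meeting $B$. Let $z$ be the last point of $\rho$ at which $\tau=s$. After $z$ the ray lies in $\inte B$. Since $s$ is a regular value, a short arc $\alpha\subset\rho$ ending at $z$ has $\tau<s$ off $z$, so $\alpha\setminus\{z\}\subset V$.

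\smallskip
\emph{Step 1. Intercepting the orbits.} We have $\ind(X,V)=\ind(X,U)=0$. By (I3) there is a field $X_1$ that has no zeros in $U$ and equals $X$ off a compact set $C_1\subset V$. Shorten $\alpha$ so that it misses $C_1$. Apply Lemma~\ref{lem:section} to $X_1$, the compact set $C=C_U\cup C_1$, the arc $\alpha$ and the part of $\Sigma$ near $\alpha$. We obtain $D_1,\ldots,D_k\subset G\subset F$.

A semiorbit of $X_1$ in $U$ that returns to $C$ at unbounded times meets some $D_j$. Any other is eventually a semiorbit of $X$ contained in $N$. Thus every semiorbit of $X_1$ in $U$ meets $\bigcup D_j$ or converges to $K$.

\smallskip
\emph{Step 2. Moving the disks into the block.} In this step $yt$ denotes the flow of $X_1$. If $y\in\alpha$ and $t\neq 0$ is small, then
\[
\min\{t^i(yt),t^o(yt)\}=\tau(y)-|t|<s,
\]
so $yt\notin B$. Away from $z$, the set $G$ is at a positive distance from $B$. Hence for small $\epsilon>0$ we have $Gt\cap B=\emptyset$ whenever $0<|t|\leq 2\epsilon$. We also take $\epsilon$ so small that $(y,t)\longmapsto yt$ embeds $F'\times[-2\epsilon,2\epsilon]$, where $F'$ is a compact neighbourhood of $G$ in $F \cap U$. By compactness, $G$ has a connected open neighbourhood $F_0\subset F'$ in $F$ such that
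\begin{equation}\label{eq:layers}
F_0t\cap B=\emptyset\quad\text{for }\epsilon\leq|t|\leq 2\epsilon.
\end{equation}

Choose $z'\in\rho$ after $z$, so close to $z$ that $F_0$ coincides with $\Sigma$ near $z'$. Let $\Omega_U\subset U\cap\inte B$ be a tube around the part of $\rho$ that starts at $z'$. In its coordinates put
\[
T=[0,\infty)\times\{w: |w|\leq 1,\ w_{n-1}=0\}\subset\Sigma.
\]
Then $T$ contains a nonempty open subset of $F_0$. Since $F_0$ is a connected manifold of dimension at least two, it has a compactly supported isotopy $(h_u)_{u \in [0,1]}$ with $h_0=\mathrm{id}$ and $h_1(\bigcup D_j)\subset T$: shrink the disks towards their centres and move the centres into that open set.

Let $\beta:\mathbb{R}\longrightarrow[0,1]$ be smooth, equal to $1$ near $[-\epsilon,\epsilon]$ and supported in $(-2\epsilon,2\epsilon)$. Define a diffeomorphism $\Psi$ with compact support in $U$ by
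\[
\Psi(yt)=h_{\beta(t)}(y)\,t\qquad(y\in F_0,\ |t|<2\epsilon),
\]
and put $X_2=\Psi_*X_1$. In the coordinates $(y,t)$ we have $X_1=\partial/\partial t$, and $\Psi$ preserves this field wherever $\beta'=0$. So $X_2$ differs from $X_1$ only on a compact subset of the two layers in \eqref{eq:layers}. Therefore $X_2=X$ on a neighbourhood of $B$, even though $\Psi$ moves points across $\partial B$. Moreover $\Psi$ conjugates the flows of $X_1$ and $X_2$, is the identity near $K$, and carries the disks into $T$. By Step 1, every semiorbit of $X_2$ in $U$ meets $T$ or converges to $K$.

\smallskip
\emph{Step 3. Pushing $T$ into $K$.} Let $\Phi:U\setminus T\longrightarrow U$ be given by Lemma~\ref{lem:absorb} and define
\[
Y_U=\Phi_*\left(X_2|_{U\setminus T}\right).
\]
Property (A) holds because $\Phi$ is the identity off $\Omega_U$. By Step 2, each half of a maximal integral curve of $X_2|_{U\setminus T}$ tends to a point of $T$ or converges to $K$. In both cases it leaves every compact subset of $U\setminus T$ for good, and (B) follows.

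For (C), note that $\Phi$ maps $(B\cap U)\setminus T$ onto $B\cap U$. So it suffices to show that no maximal integral curve $\gamma$ of $X_2|_{U\setminus T}$ is contained in $B$. Suppose that one is. Then $\gamma$ is an integral curve of $X$. It is not a full orbit, since $B$ isolates $K$, so it has an endpoint $y\in T\subset\Sigma$. But in either time direction the $X$-orbit of $y$ leaves $B$ before it meets $\Sigma$ again. Since $X_2=X$ near $B$, the curve $\gamma$ leaves $B$ too, a contradiction.

\smallskip
\emph{Step 4. Assembling the flow.} Let $Z=K\cap\overline{\bigcup\Omega_U}$. By (A), the field that equals $Y_U$ on each $U$ and $X$ on $K\setminus Z$ coincides with $X$ near each point of $K\setminus Z$, so it is smooth on $M\setminus Z$. Slow it down at $Z$, within a small compact neighbourhood of $Z$ contained in $\inte B$. The result is a smooth field on $M$ that equals $X$ near $\partial B$. Its flow leaves $K$ invariant, and its orbits in $U$ are the maximal integral curves of $Y_U$. By (C) the maximal invariant subset of $B$ is $K$, and by (B) every limit set is contained in $K$.
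\end{proof}

Combining the theorem with \eqref{eq:sum} gives the announced converse of Proposition~\ref{prop:euler}.

\begin{corollary}\label{cor:converse} Let $n\geq 3$ and let $K$ be an isolated saddle set of $\varphi$ that does not separate $M$. Then $K$ is a global $W$-set for a smooth flow that shares a block with $\varphi$ if and only if $\chi h(K)=\chi(M)$.
\end{corollary}

The construction does not alter the flow on the components of $B$ that contain no tube. This allows us to preserve all the dynamics near $K$, whether or not $K$ is a saddle set.

\begin{corollary}\label{cor:germ} Let $n\geq 3$ and suppose that $\ind(X,U)=0$ for every component $U$ of $M\setminus K$. Then there is a smooth flow, with vector field equal to $X$ near $K$, all of whose limit sets lie in $K\cup P$. Here $P$ consists of one rest point in each $U$, and each of these is an isolated invariant set with trivial Conley index.
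\end{corollary}

\begin{proof} In each $U\setminus N$ choose a point where $X\neq 0$, and let $P$ be the set of these points. Multiply $X$ by a nonnegative function that vanishes exactly on $P$ and equals $1$ off a small neighbourhood of $P$. A small round ball in flow box coordinates is then a smooth block for $p\in P$. Its exit set is a hemisphere, so the Conley index is trivial. The components $U\setminus P$ of $M\setminus(K\cup P)$ are saddle components, and by (I2) they have index zero. Apply the construction of Theorem~\ref{thm:main} to $K\cup P$, choosing the rays inside the balls, as Lemma~\ref{lem:ray} permits.
\end{proof}

\section{Conley indices and compacta of global $W$-sets}\label{sec:apps}

In this section $n\geq 3$. We shall check isolation by means of the usual Lyapunov criterion.

\begin{lemma}\label{lem:lyap} Let $N$ be a compact neighbourhood of a compact invariant set $K$. Let $f:N\longrightarrow\mathbb{R}$ be continuous, zero on $K$ and strictly increasing along the orbit segments in $N\setminus K$. Then $N$ isolates $K$, and no zero of $f$ outside $K$ belongs to $N^+\cup N^-$.
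\end{lemma}

\begin{proof} The function $f$ is constant on the limit set of a semiorbit contained in $N$, so this limit set lies in $K$. Hence $f<0$ on $N^+\setminus K$ and $f>0$ on $N^-\setminus K$.
\end{proof}

\begin{example}\label{ex:model} Let $c_1,\ldots,c_{n-1}\geq 0$ be integers. Embed in $\mathbb{S}^{n-1}$ a polyhedral wedge with $c_k$ spheres of dimension $k-1$ for each $k$ (a point if all the $c_k$ vanish). Let $L$ be a smooth regular neighbourhood of it, and write $L=\{g\geq 0\}$, where $0$ is a regular value of $g:\mathbb{S}^{n-1}\longrightarrow\mathbb{R}$. In polar coordinates on $\mathbb{R}^n\setminus\{0\}$ consider the field
\[
\dot r=r\,g(\theta),\qquad\dot\theta=\nabla g(\theta),
\]
and slow it down at the origin. Before slowing down, the derivative of $rg(\theta)$ is $r(g^2+|\nabla g|^2)>0$, so the origin is isolated by Lemma~\ref{lem:lyap}. Where $g=0$ we have $\ddot r>0$. Hence the unit ball $\mathbb{D}^n$ is a smooth block with exit set $L$. It has tangency points, so the origin is a saddle set. Its Conley index $\mathbb{D}^n/L$ has the homotopy type of the suspension of $L$, a wedge with $c_k$ spheres of dimension $k$ for each $k$. Since $n\geq 3$, its Euler characteristic $\sum(-1)^kc_k$ can be any integer.
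\end{example}

The next result shows that no Morse inequality accompanies \eqref{eq:euler}.

\begin{theorem}\label{thm:betti} Nonnegative integers $c_0,\ldots,c_n$ are the $\mathbb{Z}_2$ Betti numbers of the Conley index of a connected, isolated, global $W$-set of a smooth flow on $M$ if and only if
\[
c_0=c_n=0\qquad\text{and}\qquad\sum_k(-1)^kc_k=\chi(M).
\]
In that case the $W$-set can be taken to be a single point to which all orbits converge in both time directions.
\end{theorem}

\begin{proof} Let $K$ be such a $W$-set and $N$ a smooth block for it, which is connected. If $N^o$ were empty, $\overline{M\setminus N}$ would be a nonempty, compact, negatively invariant set, and would contain a limit set disjoint from $K$. So $N^o\neq\emptyset$, and similarly $N^i\neq\emptyset$. Thus $H_0(N,N^o;\mathbb{Z}_2)=0$ and, by Lefschetz duality, $H_n(N,N^o;\mathbb{Z}_2)\cong H^0(N,N^i;\mathbb{Z}_2)=0$. The remaining condition is Proposition~\ref{prop:euler}.

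Conversely, place Example~\ref{ex:model} in a chart around a point $p$ and extend the field arbitrarily to $M$. The only component of $M\setminus\{p\}$ is a saddle component, and its index vanishes by \eqref{eq:sum}. Now apply Theorem~\ref{thm:main}.
\end{proof}

In the plane, a connected isolated invariant set that attracts every point is stable. This is \cite[Theorem~18]{MSGS}, and it is extended to $W$-sets in \cite[Corollaries~6.8 and~6.9]{BSS}. It fails in every higher dimension, even for a single point.

\begin{corollary}\label{cor:basin} The interior of any compact, connected, smooth $n$-manifold $Q$ with nonempty boundary carries a smooth flow with a rest point $p$ such that $\{p\}$ is an isolated invariant set, $\omega(x)=\{p\}$ for every $x$, and $p$ is not stable. In particular, so does $\mathbb{R}^n$.
\end{corollary}

\begin{proof} Let $M=Q\cup R$ be the double of $Q$. Take a field on $\inte Q$ that points away from the boundary along the lines of a collar, and slow it down at $R$. Then $R$ is an isolated invariant set having a block with empty entry set. Near an interior point $p$ of $Q$ insert Example~\ref{ex:model} with $\chi h(\{p\})=\chi(M)-\chi h(R)$. The complement of $K=R\cup\{p\}$ is a single saddle component of index zero.

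Theorem~\ref{thm:main} yields a flow whose limit sets all lie in $K$. The part of the shared block $N_s$ around $R$ has empty entry set, so no point outside $R$ has its $\omega$-limit in $R$. Limit sets are connected, hence $\omega(x)=\{p\}$ for all $x\in\inte Q$. If $p$ were stable it would be asymptotically stable, and its Conley index would have nonzero homology in degree $0$. This is not the case.
\end{proof}

We now disregard the index and ask which compacta can occur at all. Global non-saddle sets are subject to the cohomological restrictions of \cite[Section~3]{BSS}. For $W$-sets, being global imposes no restriction.

\begin{theorem}\label{thm:sets} A compact set $K\subset M$ is an isolated global $W$-set for some smooth flow if and only if it is an isolated invariant set for some smooth flow.
\end{theorem}

\begin{proof} Let $K$ be isolated for a smooth flow, with $X$, $N$ and $\Sigma$ as in Section~\ref{sec:main}. Call a smooth function $f$ on $M\setminus K$ \emph{admissible} if it tends to $0$ at $K$ and its critical set is compact. It suffices to find an admissible $f$ such that, for each component $U$ of $M \setminus K$, the set $f^{-1}(0)\cap U$ is noncompact and $\ind(\nabla f,U)=0$. Indeed, slow down $\nabla f$ at $K$. By Lemma~\ref{lem:lyap}, $K$ is isolated for the resulting flow and every $U$ is a saddle component, so Theorem~\ref{thm:main} applies.

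We start with a Lyapunov function in the manner of \cite{WY}. Let $\eta_j$ be a smooth function with $\eta_j'<0$ on $(-\infty,j)$ and $\eta_j=0$ on $[j,+\infty]$. The functions $\eta_j\circ t^o$ and $\eta_j\circ t^i$ are smooth on $\inte N$, and so is
\[
f=\sum_{j\geq 1}a_j\,(\eta_j\circ t^o-\eta_j\circ t^i)
\]
if the $a_j>0$ decrease fast enough. This function vanishes on $K\cup\Sigma$, and $Xf>0$ off $K$. Extend it from a compact neighbourhood of $K$ to all of $M$. It is admissible, and by Lemma~\ref{lem:ray} its zero set contains a ray in every saddle component.

Let $U$ be a non-saddle component and $S$ a component of $\partial N\cap U$. We may assume by symmetry that $S\subset N^i$, so that $S[0,+\infty)\cong S\times[0,+\infty)$ is closed in $U$. Choose $g:S\longrightarrow\mathbb{R}$ that attains the value $0$ and has it as a regular value. For $x\in S$ and $t\geq 2$ replace $f(xt)$ by $g(x)f(xt)$, and interpolate for $1\leq t\leq 2$. For large $t$ there are no critical points: where $g\neq 0$ the derivative along $X$ is $gXf\neq 0$, and where $g=0$ the differential is $f\,dg\neq 0$. So $f$ is still admissible, and now its zero set contains a ray $\rho$ in every component $U$. After shortening, $\rho$ consists of regular points of $f$.

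It remains to correct $m=\ind(\nabla f,U)$. Take a tube around $\rho$, using the regular part of $f^{-1}(0)$ as the hypersurface. Since $n\geq 3$, there are $|m|$ distinct points $w^j$ with $0<|w^j|\leq 1$ and last coordinate zero. The rays $\rho_j=[0,\infty)\times\{w^j\}$ lie in $f^{-1}(0)$. Around their endpoints $q_j$ choose small disjoint charts, each missing $\rho$ and the other rays, in which $f=x_2$ and $\rho_j$ is the nonnegative $x_1$-axis. In each chart replace $f$ by
\[
\tilde f=(1-\beta)x_2+\beta\,(x_1x_2+x_3^2+\cdots+x_{n-1}^2\pm x_n^2),
\]
where $0\leq\beta\leq 1$ is a bump function equal to $1$ near $q_j$. This is a change with compact support, so the total index is still $m$. On $\rho_j$ we have $\tilde f=0$ and $d\tilde f=(1-\beta+\beta x_1)\,dx_2$. Hence $q_j$ is the only critical point on $\rho_j$. It is nondegenerate, and we choose the sign $\pm$ so that its contribution to the total index has the sign of $m$.

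Put $T=\bigcup\rho_j$. The critical set of $\tilde f|_{U\setminus T}$ is compact and has total index zero. With $\Phi$ as in Lemma~\ref{lem:absorb}, the same is true of $\tilde f\circ\Phi^{-1}$ on $U$, since the index of a gradient does not depend on the metric. This function tends to $0$ at $K$ because $\tilde f$ tends to $0$ at $K\cup T$, and it vanishes on the ray $\Phi(\rho)$. Doing this in every $U$ gives the required function.
\end{proof}

\begin{remark} Every finite set and every closed submanifold of positive codimension is thus an isolated global $W$-set. In particular such a set can be connected in $\mathbb{S}^n$, in contrast with \cite[Theorem~6.7]{BSS}. A surface of large genus shows that the inequality $\chi(K)\geq\chi(M)$ of \cite[Theorem~7.3]{BSS} fails in every $M$ of dimension $n\geq 3$. Nor can any condition on the pair $(M,K)$ characterize the non-saddle ones. Two points of $\mathbb{S}^n$ form a global non-saddle set for the north-south flow. They also form a saddle global $W$-set for the flow that Corollary~\ref{cor:converse} produces from two suitable copies of Example~\ref{ex:model}.
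\end{remark}

\section{Cup products and excursions from a $W$-set}\label{sec:cup}

In the flows of Theorem~\ref{thm:betti}, neither $K$ nor its Conley index records anything about $M$ beyond its Euler characteristic. The classical argument of Lusternik and Schnirelmann shows that the cohomology ring of $M$ is nevertheless felt by the remaining orbits. We use \v{C}ech cohomology with coefficients in any commutative ring.

\begin{proposition}\label{prop:cup} Let $K$ be a compact invariant set of a continuous flow on $M$, and suppose that $u_1\smile\cdots\smile u_m\neq 0$ for some $u_j\in\check H^*(M,K)$. Then there is a compact set $C\subset M\setminus K$ such that, for any real numbers $t_1,\ldots,t_m$, some point $x$ satisfies $xt_j\in C$ for all $j$.
\end{proposition}

\begin{proof} By continuity, all the $u_j$ come from $H^*(M,V)$ for some open neighbourhood $V$ of $K$. Put $C=M\setminus V$. The time-$t_j$ map is homotopic to the identity as a map of the pair $(M,K)$, so $u_j$ also comes from $H^*(M,V(-t_j))$. If the open sets $V(-t_j)$ covered $M$, the product would vanish. Any point outside their union has the required property.
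\end{proof}

For a global non-saddle set the flow on $M\setminus K$ is parallelizable, so $C\cap Ct=\emptyset$ for large $t$. Proposition~\ref{prop:cup} then recovers the triviality of the cup product proved in \cite[Theorem~3.1]{BSS}. At the other extreme, let $K$ be a one-point global $W$-set in the torus $\mathbb{T}^n$ or in $\mathbb{RP}^n$, as provided by Theorem~\ref{thm:betti}. Every orbit converges to $K$ in both directions. Yet for any $n$ prescribed instants, however far apart, some orbit lies outside a fixed neighbourhood of $K$ at all of them.

\end{document}
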